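\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\swapnumbers

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\Rho}{\mathsf{P}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\bv}{\mathbb{V}}
\newcommand{\bw}{\mathbb{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[Normal coordinates and nearly invariant operators]{Normal coordinates and
nearly invariant operators for parabolic geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

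\begin{abstract}
The Weyl connections of a parabolic geometry are parametrized by the sections $s$ of
a bundle $A\to M$. An affine invariant of these connections is called nearly
invariant if its value at $x$ depends on $s$ only through $s(x)$. \v Cap and Slov\'ak
proved that these are precisely the operators which come from invariants of the
canonical partial connection $D^-$ on $A$. We give a short proof of their theorem.
One inclusion follows by iterating a first order formula for the fundamental
derivative. For the other, we insert the Euler vector field of normal coordinates
into the structure equation. The resulting recursion converts a nearly invariant
operator into an invariant on $A$ by a single substitution.
\end{abstract}

\maketitle

A conformally invariant operator is usually written down with the help of a metric
or a Weyl connection, and one then has to show that this choice is irrelevant. A
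change of the connection is described by a one-form $\Upsilon$. It is an old strategy
to remove the derivatives of $\Upsilon$ from the transformation law first, by adding
terms which contain the Schouten tensor, so that only an algebraic problem remains.
This is the idea behind the calculus of V.\ W\"unsch \cite{Wuensch} and its relatives
for other parabolic geometries in \cite{CSS} and \cite{CDS}.

A.\ \v Cap and J.\ Slov\'ak \cite{main} determined all the expressions that this
strategy can produce. They call an affine invariant of the Weyl connections
\emph{nearly invariant} if its transformation law contains no derivatives of
$\Upsilon$. Their main result, \cite[Theorem 3.5]{main}, identifies these operators
with the ones induced by polynomial invariants of the canonical partial connection
$D^-$ on the bundle of Weyl structures, which was studied in \cite{CapMettler}.

The proof in \cite{main}, which is the only one we know of, has four steps. The
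powers of $D^-$ are expanded by means of semi-holonomic jet modules, keeping count of
the derivatives in each term. An induction based on the Ricci identity reduces the
derivatives of the Rho-tensor to symmetrized ones. A descending induction then
subtracts leading terms from the given operator. Finally, the remainder is shown to
be zero, using that the symmetrized derivatives of Rho vanish for the normal Weyl
structures of \cite{CS}.

We keep the idea of evaluating in a normal Weyl structure, but we use it to compute
the whole operator at once. In normal coordinates, the structure equation turns into
a recursion for the Taylor coefficients of the Cartan connection, see
\eqref{recursion}. Since the Weyl connection is a component of the Cartan connection,
all its invariants at the center are thereby expressed through $D^-$. Neither
symmetrization nor subtraction of leading terms is needed, and the Rho-tensor does
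not occur in this half of the proof. As leading terms no longer matter, the other
half reduces to the single formula \eqref{fundamental}, and the jet modules disappear
as well.

Both tools are well known. The use of the Euler field goes back to \'E.\ Cartan's
treatment of Riemannian normal coordinates and is familiar from
\cite[Appendix II]{ABP}. Related expansions can be found in \cite[Chapter 8]{FG} for
conformal structures and in \cite{Melnick} for Cartan geometries. The iteration of
the fundamental derivative underlies the Ricci-corrected derivatives of
D.\ Calderbank, T.\ Diemer and V.\ Sou\v cek \cite{CDS}. Our contribution is the
observation that these two tools suffice to prove the theorem.

Section 1 fixes the notation and reviews the same background as the first section of
\cite{main}. The proof itself is in Sections 2 and 3, which treat one inclusion each.

\section{Parabolic geometries and their Weyl structures}

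Our conventions are those of \cite{main} and \cite{parabook}. All representations are
finite dimensional, and their infinitesimal actions are denoted by $\bullet$.

\subsection{The Cartan connection}\label{cartan}
Let $P$ be a parabolic subgroup of a real semisimple Lie group $G$, and let
$$
\fg=\fg_{-k}\oplus\dots\oplus\fg_k=\fg_-\oplus\fg_0\oplus\fp_+,\qquad
\fp=\fg_0\oplus\fp_+,
$$
be the corresponding grading, with grading element $E$. Then
$P=G_0\ltimes\exp\fp_+$, where $G_0$ is the Levi factor. We identify $\fg_-$ with the
$P$-module $\fg/\fp$. Thus a multilinear map on $\fg_-$ accepts arguments from $\fg$
and ignores their components in $\fp$.

A parabolic geometry is a principal $P$-bundle $p:\cg\to M$ with a Cartan connection
$\om\in\Omega^1(\cg,\fg)$. Its curvature is the $P$-equivariant function
$\ka:\cg\to\Lambda^2\fg_-^*\otimes\fg$ determined by the structure equation
\begin{equation}\label{structure}
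d\om(\xi,\eta)+[\om(\xi),\om(\eta)]=\ka(\om(\xi),\om(\eta)).
\end{equation}
For a $P$-module $\bv$, we regard sections of $\cv M=\cg\times_P\bv$ as
$P$-equivariant functions $\cg\to\bv$.

The \emph{fundamental derivative} of a function $f:\cg\to\bv$ is the function
$D^\om f:\cg\to\fg^*\otimes\bv$ given by $D^\om_Zf=df(\om^{-1}(Z))$ for $Z\in\fg$. If
$f$ is $P$-equivariant, then so is $D^\om f$, by equivariance of $\om$, and
$D^\om_Zf=-Z\bullet f$ for $Z\in\fp$. Allowing only $Z\in\fg_-$, we obtain a function
$D^-f:\cg\to\fg_-^*\otimes\bv$.

The operator $D^-$ preserves $G_0$-equivariance, so it acts on sections of natural
bundles over the \emph{bundle of Weyl structures} $A=\cg/G_0$. It is the restriction
of the canonical connection $D$ on $A$ to the directions in
$\cg\times_{G_0}\fg_-\subset TA$. Here $D$ is defined by the $\fg_0$-component of
$\om$. By \eqref{structure}, its torsion and curvature are the components of $\ka$,
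up to constant terms coming from the bracket of $\fg$, cf.\ \cite{CapMettler}.

\subsection{Weyl structures}\label{weyl}
A \emph{Weyl structure} is a section $s$ of $A\to M$. We describe it by the principal
$G_0$-subbundle $\cg^s\subset\cg$ lying over $s(M)$. Weyl structures exist globally,
and given one of them, the others are the subbundles
$\{v\exp\Upsilon(v):v\in\cg^s\}$ for $G_0$-equivariant functions
$\Upsilon:\cg^s\to\fp_+$, see \cite[Proposition 3.2]{CS}. Multiplying $\Upsilon$ by a
bump function, we see that each germ of a local Weyl structure is the germ of a global
one.

According to the decomposition of $\fg$, the pullback of $\om$ to $\cg^s$ has the
form $\theta+\ga+\Rho\circ\theta$. This defines the soldering form $\theta$, the
\emph{Weyl connection} $\ga$, and the \emph{Rho-tensor}
$\Rho:\cg^s\to\fg_-^*\otimes\fp_+$. Put $\tau=\theta+\ga$. The covariant derivative
$\nabla=\nabla^s$ of a $G_0$-equivariant function $f$ on $\cg^s$, the $\fg_-$-valued
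torsion $T$, and the $\fg_0$-valued curvature $R$ are defined by
\begin{align}
\nabla_{\theta(\xi)}f&=df(\xi)+\ga(\xi)\bullet f,\label{nabla}\\
(T+R)(\theta(\xi),\theta(\eta))&=d\tau(\xi,\eta)+[\tau(\xi),\tau(\eta)].\label{TR}
\end{align}

For $X\in\fg_-$, the field $\xi_X=\om^{-1}(X+\Rho(X))$ is tangent to $\cg^s$ and
satisfies $\tau(\xi_X)=X$. Hence $\nabla_Xf=df(\xi_X)$ and
$\theta([\xi_X,\xi_Y])=[X,Y]-T(X,Y)$. Inserting $\xi_X$ and $\xi_Y$ into
\eqref{structure}, we get the standard formula
\begin{equation}\label{kappa}
\ka|_{\cg^s}=T+R+\partial\Rho+C,
\end{equation}
in which $\partial$ is the Lie algebra cohomology differential and $C$ is the
Cotton--York tensor:
\begin{align*}
\partial\Rho(X,Y)&=[X,\Rho(Y)]-[Y,\Rho(X)]-\Rho([X,Y]),\\
C(X,Y)&=(\nabla_X\Rho)(Y)-(\nabla_Y\Rho)(X)+\Rho(T(X,Y))+[\Rho(X),\Rho(Y)].
\end{align*}

\subsection{Two kinds of invariants}\label{invariants}
Fix a $P$-module $\bv$, and let $\si$ denote a section of $\cv M$. By a
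\emph{$D$-polynomial} with values in a $G_0$-module $\bw$ we mean a $G_0$-equivariant
polynomial map
$$
\Phi:\bigoplus_{j=0}^N(\otimes^j\fg_-^*)\otimes
\bigl(\bv\oplus(\Lambda^2\fg_-^*\otimes\fg)\bigr)\to\bw
$$
for some $N$. Inserting $(D^-)^j\si$ and $(D^-)^j\ka$, we obtain a function
$\Phi(\si):\cg\to\bw$. A \emph{$\nabla$-polynomial} $\Psi$ is defined in the same
way, but with the arguments $\nabla^j\si$, $\nabla^jT$ and $\nabla^jR$. For each Weyl
structure $s$, it gives a function $\Psi_s(\si):\cg^s\to\bw$. Note that $\Phi$ and
$\Psi$ themselves do not depend on the geometry, on $s$, or on $\si$. The
$\nabla$-polynomials are closed under composition with $G_0$-equivariant polynomial
maps and, by the chain rule, under $\nabla$.

By polarization, an equivariant polynomial is the same as a sum of equivariant linear
maps applied to tensor products of its arguments. So these two notions are the
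polynomial affine invariants of $D^-$ and of the Weyl connections in the sense of
\cite{main}.

Now let $\bw$ be a $P$-module. Then each $G_0$-equivariant function $\cg^s\to\bw$
extends uniquely to a $P$-equivariant function on $\cg$, which is the usual
identification of $\cw M$ with its associated graded bundle via $s$. In this way
$\Psi_s(\si)$ becomes a section of $\cw M$. So does $\Phi(\si)|_{\cg^s}$, and this
section is denoted by $\Phi^s(\si)$.

One calls $\Psi$ \emph{nearly invariant} if $s_1(x)=s_2(x)$ always implies
$\Psi_{s_1}(\si)(x)=\Psi_{s_2}(\si)(x)$. Equivalently, for each $u\in\cg$, the value
$\Psi_s(\si)(u)\in\bw$ is the same for all Weyl structures $s$ with $u\in\cg^s$.

\subsection{The normalization}\label{normalization}
The theorem of \cite{main} deals with normal geometries. We use this term with the
customary conventions, cf.\ \cite{CSh}: no simple factor of $\fg\otimes\mathbb C$ is
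of type $A_1$, the curvature has only components of positive homogeneity
(regularity), and $\partial^*\ka=0$. Homogeneity refers to the eigenvalues of $E$,
and $\partial^*$ is the Kostant codifferential.

These assumptions serve only to ensure that the Rho-tensor can be computed from the
Weyl connection, and Remark \ref{remarks}(1) shows that the theorem cannot hold
without this property. In \cite[Section 1.4]{main}, the property is quoted from
\cite[Chapter 5]{parabook}. For completeness we recall its proof. It rests on two
algebraic facts from Kostant's theory, see \cite{Kostant}, \cite{Yamaguchi} and
\cite[Section 3.3]{parabook}. First, $\partial^*$ is $G_0$-equivariant, and
$\partial^*\partial\psi=0$ implies $\partial\psi=0$. Second, in the absence of
factors of type $A_1$, the cohomology $H^1(\fg_-,\fg)$ vanishes in homogeneities
$\geq2$.

\begin{prop}\label{rho}
On normal geometries, $\Rho$ and $\ka|_{\cg^s}$ are given by $\nabla$-polynomials.
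\end{prop}
\begin{proof}
Let $\psi\in\fg_-^*\otimes\fp_+$ have homogeneity $\ell$, so $\ell\geq2$, and assume
$\partial^*\partial\psi=0$. By the two facts above, $\psi(X)=[X,Z]$ for some
$Z\in\fg_\ell$. For $X\in\fg_{-\ell}$ this bracket lies in $\fg_0\cap\fp_+=0$, so the
Killing form gives $0=B([X,Z],E)=-\ell B(X,Z)$, and $Z=0$. Thus $\partial^*\partial$
maps $\fg_-^*\otimes\fp_+$ injectively into the completely reducible $G_0$-module
$\fg_-^*\otimes\fg$, and it has an equivariant left inverse $L$. Applying
$L\partial^*$ to \eqref{kappa}, we get
$$
\Rho=-L\partial^*(T+R+C).
$$
Now $\nabla$ raises homogeneity, and both $\Rho$ and $T$, which is the $\fg_-$-part
of $\ka-\partial\Rho$, have positive homogeneity. So the part of $C$ of homogeneity
$\ell$ involves only the parts of $\Rho$ of homogeneity less than $\ell$. By induction
on $\ell$, the tensor $\Rho$ is a $\nabla$-polynomial, and by \eqref{kappa} so is
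$\ka|_{\cg^s}$.
\end{proof}

\section{The expansion of invariant derivatives}

Powers of $D^-$ are awkward to expand, because $D^-$ destroys $P$-equivariance. We
therefore iterate $D^\om$, as in \cite{CDS}, and restrict the arguments to $\fg_-$
only at the end.

\begin{thm}\label{expansion}
For each $D$-polynomial $\Phi$ there is a $\nabla$-polynomial $\Psi$ such that
$\Phi(\si)|_{\cg^s}=\Psi_s(\si)$ for all normal geometries, all $s$, and all $\si$.
\end{thm}
\begin{proof}
Let $f$ be a $P$-equivariant function on $\cg$, let $X\in\fg_-$ and $Z\in\fp$. Along
$\cg^s$ we have $\om^{-1}(X+Z)=\xi_X+\om^{-1}(Z-\Rho(X))$, and hence
\begin{equation}\label{fundamental}
D^\om_{X+Z}f=\nabla_Xf+(\Rho(X)-Z)\bullet f.
\end{equation}
In view of Proposition \ref{rho}, if $f|_{\cg^s}$ is given by a $\nabla$-polynomial,
then so is $D^\om f|_{\cg^s}$. Since $D^\om f$ is again $P$-equivariant, this can be
iterated, and we may start from $f=\si$ or from $f=\ka$. But $(D^-)^jf$ is just the
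restriction of the multilinear map $(D^\om)^jf$ to arguments from $\fg_-$. So along
$\cg^s$ all arguments of $\Phi$ are given by $\nabla$-polynomials, and we obtain
$\Psi$ by inserting these into $\Phi$.
\end{proof}

\section{The nearly invariant operators in normal coordinates}

\subsection{Normal coordinates}\label{coordinates}
Fix $u\in\cg$. On a small ball $U\subset\fg_-$ around $0$, define
$$
\ph:U\to\cg,\qquad \ph(X)=\Fl_1^{\om^{-1}(X)}(u),
$$
and put $\al=\ph^*\om$. We regard forms on $U$ as functions with values in
multilinear maps, so the value of $\al$ at $X\in U$ is a linear map
$\al_X:\fg_-\to\fg$. The curve $t\mapsto\ph(tX)$ is the flow line of $\om^{-1}(X)$
through $u$. Therefore
\begin{equation}\label{radial}
\al_{tX}(X)=X\qquad\text{and}\qquad
\tfrac{d^m}{dt^m}\big|_{t=0}\,f(\ph(tX))=(D^-_X)^mf(u)
\end{equation}
for each smooth function $f$ on $\cg$.

For $t=0$, the first equation says that the value of $\al$ at the origin is the
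inclusion $\fg_-\to\fg$. Thus $p\circ\ph$ is a diffeomorphism near $0$, and for small
$U$ the set $\ph(U)G_0$ is a local Weyl structure. This is the \emph{normal Weyl
structure} of \cite{CS}. By Section \ref{weyl}, after shrinking $U$ we can choose a
global Weyl structure $s_u$ with $\ph(U)\subset\cg^{s_u}$.

\begin{thm}\label{substitution}
For each $\nabla$-polynomial $\Psi$ there is a $D$-polynomial $\Phi$ such that
$\Psi_{s_u}(\si)(u)=\Phi(\si)(u)$ for all geometries, all $\si$, and all $u\in\cg$.
\end{thm}
\begin{proof}
Consider functions defined near $0\in\fg_-$, with values in a $G_0$-module, which
depend on the geometry, on $\si$, and on $u$. Call such a function \emph{admissible}
if for each $m$, its $m$th derivative at $0$ equals $\Phi_m(\si)(u)$ for a
$D$-polynomial $\Phi_m$ independent of these data. Admissibility is preserved by
sums, tensor products, $G_0$-equivariant linear maps, and differentiation. By the
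second equation in \eqref{radial}, the functions $\si\circ\ph$ and $\ka\circ\ph$ are
admissible.

We claim that $\al$ is admissible, too. Let $\varepsilon$ be the Euler vector field
on $U$, so $\varepsilon(X)=X$. By \eqref{radial}, $i_\varepsilon\al$ is the function
$X\mapsto X$. Hence the formula
$\mathcal L_\varepsilon=di_\varepsilon+i_\varepsilon d$ and the structure equation
\eqref{structure} give
$$
(\mathcal L_\varepsilon\al)_X(Y)=Y-[X,\al_X(Y)]+\ka(\ph(X))(X,\al_X(Y)).
$$
Let $\al^{(m)}$ be the term of degree $m$ in the Taylor series of $X\mapsto\al_X$. As
we deal with a one-form, $\mathcal L_\varepsilon$ multiplies this term by $m+1$. So
$\al^{(0)}(Y)=Y$, and for $m\geq1$,
\begin{equation}\label{recursion}
(m+1)\al^{(m)}_X(Y)=-[X,\al^{(m-1)}_X(Y)]
+\sum_{i+j=m-1}\tfrac1{i!}\bigl((D^-_X)^i\ka(u)\bigr)\bigl(X,\al^{(j)}_X(Y)\bigr).
\end{equation}
The right hand side is a $G_0$-equivariant polynomial in the $(D^-)^i\ka(u)$ and the
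$\al^{(j)}$ with $j<m$, so the claim follows by induction.

Since $\ph$ has values in $\cg^{s_u}$, the forms $\ph^*\theta$, $\ph^*\ga$ and
$\ph^*\tau$ for the Weyl structure $s_u$ are components of $\al$, and hence
admissible. The function $\ph^*\theta:U\to\fg_-^*\otimes\fg_-$ equals $\id$ at $0$.
Its pointwise inverse $\be$ thus agrees to order $m$ with
$\sum_{i=0}^m(\id-\ph^*\theta)^i$, so $\be$ is admissible as well. Pulling back the
definitions \eqref{nabla} and \eqref{TR} along $\ph$, we get, for $Y,Z\in\fg_-$,
\begin{align*}
(\nabla_Yf)\circ\ph&=d(f\circ\ph)(\be Y)+\ph^*\ga(\be Y)\bullet(f\circ\ph),\\
(T+R)(Y,Z)\circ\ph&=d(\ph^*\tau)(\be Y,\be Z)+[\ph^*\tau(\be Y),\ph^*\tau(\be Z)].
\end{align*}
By the second line, $T\circ\ph$ and $R\circ\ph$ are admissible. By the first,
$(\nabla f)\circ\ph$ is admissible whenever $f\circ\ph$ is. Thus all arguments of
$\Psi$ pull back to admissible functions, and so does $\Psi_{s_u}(\si)$. In
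particular, its value at $\ph(0)=u$ is given by a $D$-polynomial.
\end{proof}

The theorem of \v Cap and Slov\'ak now follows at once.

\begin{thm}\label{main-thm}
Let $\bv$ and $\bw$ be $P$-modules. On normal parabolic geometries, each
$D$-polynomial $\Phi$ with values in $\bw$ induces a nearly invariant operator
$\Phi^s:\Gamma(\cv M)\to\Gamma(\cw M)$. Conversely, for each nearly invariant operator
$\Psi$ there is a $D$-polynomial $\Phi$ such that $\Psi_s=\Phi^s$ for all Weyl
structures $s$.
\end{thm}
\begin{proof}
By Theorem \ref{expansion}, the operators $\Phi^s$ are given by a
$\nabla$-polynomial. This is nearly invariant, because its value at $u\in\cg^s$ is
$\Phi(\si)(u)$, which does not involve $s$.

Conversely, let $\Psi$ be nearly invariant, and take $\Phi$ from Theorem
\ref{substitution}. Let $s$ be any Weyl structure and $u\in\cg^s$. Since $u$ also
lies in $\cg^{s_u}$, we have
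$$
\Psi_s(\si)(u)=\Psi_{s_u}(\si)(u)=\Phi(\si)(u).
$$
This means that $\Psi_s=\Phi^s$.
\end{proof}

\subsection{Remarks}\label{remarks}
(1) The converse part of Theorem \ref{main-thm} used none of the assumptions of
Section \ref{normalization}, and the first part used them only through Proposition
\ref{rho}. So the proof applies to every class of geometries on which $\Rho$ is given
by a $\nabla$-polynomial. For any other class the first part is false. To see this,
take $\bv=\fg$ and the section $\si$ which equals $E$ on $\cg^s$. Then $\nabla\si=0$,
and \eqref{fundamental} gives $D^-_X\si=[\Rho(X),E]$ along $\cg^s$. As
$\operatorname{ad}E$ is invertible on $\fp_+$, a $\nabla$-polynomial for $D^-\si$
yields one for $\Rho$. For instance, $\fg=\mathfrak{sl}(2,\mathbb R)$ has to be
excluded, since there $M$ is a curve and $T=R=0$, while $\Rho$ can take any value at a
given point.

(2) In \cite[Section 3.6]{main} it is pointed out that non-normal geometries require
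a modified notion of affine invariant. It suffices to admit the $\nabla^j\Rho$ as
further arguments of $\nabla$-polynomials. Proposition \ref{rho} then reduces to
\eqref{kappa}. In the proof of Theorem \ref{substitution}, the function
$\Rho\circ\ph$ is admissible, being the composition of $\be$ with the
$\fp_+$-component of $\al$. With this definition, Theorem \ref{main-thm} therefore
holds for all Cartan geometries of any parabolic type $(G,P)$.

\end{document}
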